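\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\ua}{\underline a}

\title{\bf\large A short proof of global stability for the diffusive Holling--Tanner model in a heterogeneous environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Ni, Shi and Wang on the global stability of the positive steady state in a heterogeneous diffusive Holling--Tanner model. One calculus lemma on the ratio of two positive functions replaces both the monotone iteration and the Lyapunov functional. The resulting stability condition is weaker than the original one and does not involve the diffusion coefficients.
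\end{abstract}

\section{Introduction}

This note concerns the long-time behavior of the Holling--Tanner system
\begin{equation}\label{sys}
\begin{cases}
u_t=d_1(x)\Delta u+u\Big(a(x)-u-\dfrac{bv}{1+ru}\Big), & x\in\Omega,\ t>0,\\[2mm]
v_t=d_2(x)\Delta v+\mu v\Big(1-\dfrac vu\Big), & x\in\Omega,\ t>0,\\[2mm]
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,
\end{cases}
\end{equation}
for a prey $u$ and a predator $v$ in a smooth bounded domain $\Omega\subset\mathbb R^n$ with outer normal $\nu$. The resource $a$ and the diffusion rates $d_1,d_2$ vary in space, while $b,r,\mu$ are constants. The kinetics go back to May and Tanner \cite{May,Tanner}.

For constant coefficients, conditions for global stability of the constant steady state can be found in \cite{PW07,CS,QZ,ZZ}; in particular, Chen and Shi \cite{CS} showed that $b<1$ suffices. Steady states of heterogeneous Leslie-type models were studied in \cite{DH,PW08}. The closest work to ours is that of Ni, Shi and Wang \cite{NSW}, who proved global stability for \eqref{sys} by combining a monotone iteration with the weighted Lyapunov functional of \cite{NSW0}. We know of no other proof of their theorem.

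Write $\ua=\min_{\Ob}a$, $\bar a=\max_{\Ob}a$, and
\[
f(y,u,v)=u\Big(y-u-\frac{bv}{1+ru}\Big),\qquad g(u,v)=\mu v\Big(1-\frac vu\Big).
\]
A \emph{positive solution} is a pair of positive functions in $C^{2,1}(\Ob\times(0,\infty))$ satisfying \eqref{sys}. Nothing is required at $t=0$, so the following theorem covers the positive solutions arising from any initial data $u_0,v_0\ge,\not\equiv0$.

\begin{theorem}\label{main}
Let $\mu>0$, $r\ge0$ and $0<\alpha<1$, let $a,d_1,d_2\in C^\alpha(\Ob)$ be positive on $\Ob$, and suppose that
\begin{equation}\label{H}
0<b<\ua/\bar a.
\end{equation}
\begin{enumerate}
\item[\rm(i)] The equations
\[
f(\bar a,\bar u_\infty,\underline v_\infty)=f(\ua,\underline u_\infty,\bar v_\infty)=g(\bar u_\infty,\bar v_\infty)=g(\underline u_\infty,\underline v_\infty)=0
\]
have exactly one positive solution, and $\underline u_\infty=\underline v_\infty\le\bar u_\infty=\bar v_\infty$.
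\item[\rm(ii)] Every positive solution of \eqref{sys} satisfies
\begin{align*}
\underline u_\infty\le\liminf_{t\to\infty}\min_{\Ob}u(\cdot,t)&\le\limsup_{t\to\infty}\max_{\Ob}u(\cdot,t)\le\bar u_\infty,\\
\underline v_\infty\le\liminf_{t\to\infty}\min_{\Ob}v(\cdot,t)&\le\limsup_{t\to\infty}\max_{\Ob}v(\cdot,t)\le\bar v_\infty.
\end{align*}
\item[\rm(iii)] Suppose also that
\begin{equation}\label{new}
b<(1+2r\underline u_\infty-r\ua)\,\frac{\underline u_\infty}{\bar u_\infty}.
\end{equation}
Then \eqref{sys} has exactly one positive steady state $(u_*,v_*)$, and every positive solution converges to it in $C^2(\Ob)\times C^2(\Ob)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{NSW}, where part (iii) is proved under the condition
\begin{equation}\label{old}
b<(1+2r\underline u_\infty-r\ua)\Big[\frac{\min d_1\,\min d_2}{\max d_1\,\max d_2}\Big]^{1/2}\Big(\frac{\underline u_\infty}{\bar u_\infty}\Big)^{5/2}.
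\end{equation}
Indeed, \eqref{old} forces its first factor to be positive, and the product of the other two is at most $\underline u_\infty/\bar u_\infty$. Hence \eqref{old} implies \eqref{new}. Explicit cases of \eqref{new} are listed in Remark \ref{last}.

The idea is to examine a ratio of two functions at points where it approaches its upper limit. At such points diffusion has a favorable sign, and the equations reduce to inequalities between numbers. Comparing a solution with the constant $1$ gives (ii). Comparing two solutions with each other, so that $a(x)$ cancels, shows that they are asymptotic. Comparing a solution with its time translates then produces the steady state. Thus we need no iteration, integral identity or fixed point theorem for the steady state. The only facts quoted are standard local existence, comparison and regularity results for parabolic equations.

These devices have precedents. Lemma \ref{fluct} is a version of the fluctuation lemma of Hirsch, Hanisch and Gabriel \cite{HHG}, combined with the Neumann maximum principle of Lou and Ni \cite{LN}. Fluctuation methods were applied to reaction-diffusion equations in \cite{TZ,Zhao}. Measuring the distance between positive solutions by their ratio amounts to using Thompson's part metric \cite{Th}; see \cite{HS} for competition-diffusion systems and \cite{So} for a recent application to nonmonotone ordinary differential equations. Our contribution is to apply these ideas to \eqref{sys}, together with a short algebraic argument for (i).

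\section{Proof of the main result}

The hypotheses of Theorem \ref{main}, apart from \eqref{new}, are in force throughout. In particular $b<1$. For a positive continuous function $w$ on $\Ob\times(0,\infty)$ we put
\[
w^+=\limsup_{t\to\infty}\max_{\Ob}w(\cdot,t),\qquad w^-=\liminf_{t\to\infty}\min_{\Ob}w(\cdot,t).
\]

\subsection{Positive solutions and a fluctuation lemma}

Positive solutions exist. Take continuous data $u_0>0$ and $v_0\ge,\not\equiv0$ on $\Ob$, and let $K=\max\{\bar a,\max u_0,\max v_0\}$. As long as the local solution exists, scalar comparison gives in turn $u\le K$, $0\le v\le K$ and $u\ge e^{-(1+b)Kt}\min u_0$. The solution is therefore global, and $v>0$ for $t>0$ by the strong maximum principle. Data $u_0$ with zeros are discussed in Remark \ref{data}.

\begin{lemma}\label{fluct}
Let $d>0$ on $\Ob$, and let $p,q\in C^{2,1}(\Ob\times(0,\infty))$ be positive functions with $\partial_\nu p=\partial_\nu q=0$ on $\partial\Omega$ and
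\[
p_t=d(x)\Delta p+pF,\qquad q_t=d(x)\Delta q+qG\qquad\text{on }\Ob\times(0,\infty).
\]
If $R:=(p/q)^+\in(0,\infty]$, then there are points $(x_k,t_k)$ with $t_k\to\infty$ along which
\[
p/q\to R\qquad\text{and}\qquad F-G\ge-1/k.
\]
\end{lemma}

\begin{proof}
The function $w=\ln(p/q)$ satisfies $\partial_\nu w=0$ and
\begin{equation}\label{w}
w_t=d(x)\big(\Delta w+\nabla\ln(pq)\cdot\nabla w\big)+F-G.
\end{equation}
Let $W(t)=\max_{\Ob}w(\cdot,t)$, and take real numbers $c_k<\ln R$ with $c_k\to\ln R$. For each $k$ there are arbitrarily large $T$ with $W(T)>c_k$. Choose such a $T>k$ with $W(T)+T/k>W(k)+1$, and let $(x_k,t_k)$ maximize $w+t/k$ over $\Ob\times[k,T]$. By the choice of $T$ we have $t_k>k$. Hence
\[
w_t(x_k,t_k)\ge-1/k,\qquad w(x_k,t_k)\ge W(T)>c_k .
\]
Since $\limsup_{t\to\infty}W(t)=\ln R$, it follows that $w(x_k,t_k)\to\ln R$.

As $x_k$ maximizes $w(\cdot,t_k)$, we have $\nabla w=0$ and $\Delta w\le0$ there. This is true even if $x_k\in\partial\Omega$. In that case the tangential and normal derivatives all vanish, so Taylor's formula gives $D^2w(\xi,\xi)\le0$ whenever $\xi\cdot\nu<0$, and then for all $\xi$ by evenness and continuity. Now \eqref{w} gives $F-G\ge-1/k$ at $(x_k,t_k)$.
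\end{proof}

\subsection{Asymptotic bounds for positive solutions}

Set $\phi(s)=(\ua-s)(1+rs)$ and $\psi(s)=(\bar a-s)(1+rs)$. For positive unknowns, the equations in Theorem \ref{main}(i) say that $\underline u_\infty=\underline v_\infty=:\ell$, that $\bar u_\infty=\bar v_\infty=:L$, and that
\begin{equation}\label{alg}
\phi(\ell)=bL,\qquad\psi(L)=b\ell .
\end{equation}
The next lemma therefore proves part (i). It is also the last step in the proof of part (ii).

\begin{lemma}\label{algebra}
System \eqref{alg} has exactly one positive solution $(\ell,L)$, and $\ell\le L$. If $m,M>0$ satisfy
\begin{equation}\label{ineq}
\phi(m)\le bM,\qquad\psi(M)\ge bm,
\end{equation}
then $\ell\le m$ and $M\le L$.
\end{lemma}

\begin{proof}
Since $\phi(0)>0=\phi(\ua)$, the equation $\phi(s)=bs$ has a first positive root $s_0<\ua$. The function $h(s)=\psi(\phi(s)/b)-bs$ satisfies $h(0)=\psi(\ua/b)<0$ by \eqref{H}, and $h(s_0)=\psi(s_0)-\phi(s_0)\ge0$. So $h$ has a zero $\ell\in(0,s_0]$. With $L=\phi(\ell)/b\ge\ell$ we obtain a solution of \eqref{alg}.

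Now let $m,M>0$ satisfy \eqref{ineq}, and put $A=1-r\ua+r(\ell+m)$ and $B=1-r\bar a+r(L+M)$. Subtracting \eqref{alg} from \eqref{ineq} gives
\begin{equation}\label{AB}
A(\ell-m)\le b(M-L),\qquad B(M-L)\le b(\ell-m).
\end{equation}
By \eqref{ineq} and \eqref{H},
\[
m(A-r\ell)=\ua-\phi(m)\ge\ua-bM>b(\bar a-M)\ge\frac{b^2m}{1+rM}.
\]
Using also $b<1$, $\ell\le L$ and $\bar a-L=b\ell/(1+rL)$, we find
\[
A>r\ell+\frac{b^2}{1+rM}\ge b^2\,\frac{1+r\ell}{1+rM},\qquad
B=1+rM-\frac{rb\ell}{1+rL}\ge rM+\frac1{1+r\ell}\ge\frac{1+rM}{1+r\ell}.
\]
Thus $A,B>0$ and $AB>b^2$. From \eqref{AB} we get $(AB-b^2)(\ell-m)\le0$, so $\ell\le m$, and then $M\le L$. If $(m,M)$ itself solves \eqref{alg}, then \eqref{AB} holds with equalities, and the same computation gives $(m,M)=(\ell,L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
We apply Lemma \ref{fluct} four times, each time with one of $p,q$ equal to the constant $1$, whose reaction term is zero.

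If $u^+>0$, the pair $(p,q)=(u,1)$ gives points along which
\begin{equation}\label{top}
u\to u^+,\qquad\bar a-u-\frac{bv}{1+ru}\ge-\frac1k .
\end{equation}
Hence $u^+\le\bar a$. If $v^+>0$, the pair $(v,1)$ gives points along which $v\to v^+$ and $\mu(1-v/u)\ge-1/k$. Hence $v^+\le u^+$. Both conclusions are trivial in the excluded cases.

In particular $u^-$ and $v^-$ are finite, so the lemma applies to $(1,u)$ and $(1,v)$. The first pair gives points along which $u\to u^-$ and $\ua-u-bv/(1+ru)\le1/k$. Since $v^+\le u^+$, this yields
\[
\phi(u^-)\le bu^+,\qquad\text{and so}\qquad u^-\ge\ua-b\bar a>0 .
\]
The second pair gives points along which $v\to v^-$ and $\mu(1-v/u)\le1/k$. Hence $v^-\ge u^-$.

Now $u^+\ge u^->0$, so we may let $k\to\infty$ in \eqref{top} to obtain $\psi(u^+)\ge bu^-$. Lemma \ref{algebra} with $(m,M)=(u^-,u^+)$ gives $\ell\le u^-\le v^-\le v^+\le u^+\le L$.
\end{proof}

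\subsection{Convergence to the steady state}

Since $bL=(\ua-\ell)(1+r\ell)$, we have the identity
\[
\ell(1+2r\ell-r\ua)-bL=(1+r\ell)\Big(\ell-bL\,\frac{1+2r\ell}{(1+r\ell)^2}\Big).
\]
Therefore \eqref{new} is equivalent to
\begin{equation}\label{new2}
\ell>bL\,\frac{1+2r\ell}{(1+r\ell)^2}.
\end{equation}

\begin{proposition}\label{merge}
If \eqref{new} holds, then any two positive solutions $(u,v)$ and $(\tilde u,\tilde v)$ satisfy $u-\tilde u\to0$ and $v-\tilde v\to0$ uniformly on $\Ob$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Let
\[
P=\max\{(u/\tilde u)^+,(\tilde u/u)^+\},\qquad Q=\max\{(v/\tilde v)^+,(\tilde v/v)^+\}.
\]
By part (ii), $P,Q\in[1,\infty)$, and it suffices to show that $P=Q=1$. Also by (ii), any sequence of points with $t_k\to\infty$ has a subsequence along which $(u,v,\tilde u,\tilde v)$ tends to a limit $(U,V,\tilde U,\tilde V)\in[\ell,L]^4$. We use this notation for each of the two sequences below.

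Interchanging the solutions if necessary, suppose that $Q=(v/\tilde v)^+$. Lemma \ref{fluct} for $(v,\tilde v)$ gives limits with $V/\tilde V=Q$ and $V/U\le\tilde V/\tilde U$. Hence
\[
Q=V/\tilde V\le U/\tilde U\le P.
\]

Interchanging again if necessary, suppose that $P=(u/\tilde u)^+$, and apply Lemma \ref{fluct} to $(u,\tilde u)$. The term $a(x_k)$ cancels, and the new limits satisfy
\[
U=P\tilde U,\qquad V\ge\frac{\tilde V}{Q}\ge\frac{\tilde V}{P},\qquad
U+\frac{bV}{1+rU}\le\tilde U+\frac{b\tilde V}{1+r\tilde U}.
\]
It follows that $H(P)\le H(1)$, where
\[
H(s)=s\tilde U+\frac{b\tilde V}{s(1+rs\tilde U)} .
\]
The function $(1+2\sigma)/(1+\sigma)^2$ is decreasing for $\sigma\ge0$. So for $s\ge1$, \eqref{new2} gives
\[
H'(s)=\tilde U-\frac{b\tilde V}{s^2}\,\frac{1+2rs\tilde U}{(1+rs\tilde U)^2}\ge\ell-bL\,\frac{1+2r\ell}{(1+r\ell)^2}>0 .
\]
Hence $P=1$, and then $Q=1$.
\end{proof}

To finish we use the standard $L^p$ and Schauder estimates \cite{LSU,Lie} in the following form. Let $d\in C^\alpha(\Ob)$ be positive, and let $w_t=d(x)\Delta w+z$ on $D=\Ob\times[T,T+2]$ with $\partial_\nu w=0$. Then on $D'=\Ob\times[T+1,T+2]$,
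\[
\|w\|_{C^{\alpha,\alpha/2}(D')}\le C\big(\|w\|_{C(D)}+\|z\|_{C(D)}\big),\qquad
\|w\|_{C^{2+\alpha,1+\alpha/2}(D')}\le C\big(\|w\|_{C(D)}+\|z\|_{C^{\alpha,\alpha/2}(D)}\big),
\]
with $C$ independent of $T$.

\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
Let $(u,v)$ be a positive solution. By (ii), $u$ and $v$ lie between two positive constants for $t\ge1$. Applying the two estimates in turn, we obtain
\begin{equation}\label{reg}
\sup_{T\ge3}\|(u,v)\|_{C^{2+\alpha,1+\alpha/2}(\Ob\times[T,T+1])}<\infty .
\end{equation}
In particular, for $t\ge3$ and $0<\tau\le1$,
\[
\|u_t(\cdot,t)\|_\infty\le\tau^{-1}\|u(\cdot,t+\tau)-u(\cdot,t)\|_\infty+C\tau^{\alpha/2}.
\]
The translate $(u,v)(\cdot,\cdot+\tau)$ is a positive solution, so the first term on the right tends to zero as $t\to\infty$ by Proposition \ref{merge}. Since $\tau$ is arbitrary, $u_t\to0$ uniformly. Likewise $v_t\to0$ uniformly.

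By \eqref{reg}, $(u,v)(\cdot,t)$ converges in $C^2(\Ob)\times C^2(\Ob)$ along some sequence $t\to\infty$. The limit $(u_*,v_*)$ is positive by (ii), and it is a steady state because $u_t,v_t\to0$. Applying Proposition \ref{merge} with $(\tilde u,\tilde v)=(u_*,v_*)$ shows that every positive solution converges uniformly to $(u_*,v_*)$. In particular there is no other positive steady state. Finally, every positive solution satisfies \eqref{reg}, so the Arzel\`a--Ascoli theorem upgrades the convergence to $C^2(\Ob)$.
\end{proof}

\begin{remark}\label{last}\rm
The equivalent form \eqref{new2} gives the following explicit cases of \eqref{new}, for all $d_1,d_2$ and $\mu$.
\begin{enumerate}
\item[(1)] It holds for every $r\ge0$ if $b\le\ua/(2\bar a)$. Indeed, \eqref{alg} gives $L<\bar a$ and $\ell\ge\ua-bL>bL$.
\item[(2)] If $a$ is constant, then $\ell=L=s_0$, and it holds for all $b\in(0,1)$.
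\item[(3)] If $r=0$, then $\ell=(\ua-b\bar a)/(1-b^2)$ and $L=(\bar a-b\ua)/(1-b^2)$, and it reads $2b/(1+b^2)<\ua/\bar a$.
\end{enumerate}
\end{remark}

\begin{remark}\label{data}\rm
We stated Theorem \ref{main} for all positive solutions, rather than for ``the'' solution with given nonnegative data as in \cite{NSW}, because the latter need not exist when $u_0$ has zeros. Suppose that $u_0=0$ and $v_0>0$ on a closed ball in $\Omega$, and that a positive solution is continuous up to $t=0$ with these data. Let $\zeta\ge,\not\equiv0$ be smooth and supported in the ball. Testing the first equation with $\zeta/d_1$ gives $\int\zeta u\le Ct$ for small $t$. Hence $\int\zeta/u\ge c/t$ for some $c>0$, by the Cauchy--Schwarz inequality. Testing the second equation with $\zeta/d_2$ then gives $\frac{d}{dt}\int\zeta v/d_2\le C-c'/t$ with $c'>0$. This is incompatible with $v$ being bounded near $t=0$.
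\end{remark}

\end{document}
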